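\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Traveling Dislocations in Two-Dimensional Nonlinear Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a dislocation in a strongly damped two-dimensional
lattice with smooth periodic forces glides as a traveling wave. Every
applied shear below the ideal strength determines exactly one wave
speed, which vanishes up to a Peierls threshold and increases strictly
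beyond it. We then show that this speed is selected by the initial
value problem. The results apply to the edge dislocation model studied
numerically by Carpio and Bonilla, for all values of its coupling
constant, and to two classes of screw dislocation models.
\end{abstract}

\section{Introduction}

The subject of this paper is the glide of a single dislocation in a
crystal lattice governed by
\begin{equation}\label{full}
\begin{split}
m\ddot u_{i,j}+\dot u_{i,j}={}&h(u_{i+1,j}-u_{i,j})-h(u_{i,j}-u_{i-1,j})\\
&+g(u_{i,j+1}-u_{i,j})-g(u_{i,j}-u_{i,j-1}),\qquad (i,j)\in\Z^2.
\end{split}
\end{equation}
Here $u_{i,j}$ is the displacement of an atom, and $m\ge0$ measures
inertia against friction. The force $g$ between adjacent rows is
$2\pi$-periodic, since sliding a row by one atomic spacing restores
the crystal. A dislocation is a state in which the rows $j\ge1$ have
slipped over the rows $j\le0$ by one period at $i=+\infty$, but not at
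$i=-\infty$. Under an applied shear $F$, it is expected to stay at rest
up to a threshold, named after Peierls, and to move as a traveling
wave $u_{i,j}(t)=U_j(i+ct)$ beyond it. The dependence of $c$ on $F$ is
called the kinetic relation. Our aim is to establish this picture for
strongly damped lattices in which all the bonds between rows are
nonlinear.

Most of what is known concerns two simplifications of \eqref{full}.
The first one is the Frenkel--Kontorova chain
\begin{equation}\label{chain}
m\ddot u_i+\dot u_i=u_{i+1}-2u_i+u_{i-1}-A\sin u_i+F,\qquad i\in\Z,
\end{equation}
in which a single row moves over a rigid substrate. For $m=0$ this is
a bistable lattice equation, and its traveling waves are covered by
the works of Zinner \cite{Zinner}, Mallet-Paret \cite{MP}, Carpio,
Chapman, Hastings and McLeod \cite{CCHM}, and Al Haj, Forcadel and
Monneau \cite{AFM}. Baesens and MacKay \cite{BM} showed that an order
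is still preserved when $m$ is small. For chains without friction, see
\cite{AC,BSZ}. The second simplification is the Peierls--Nabarro
equation
\begin{equation}\label{PN}
u_t=-(-\partial_x^2)^{1/2}u-W'(u)+F,\qquad x\in\R,
\end{equation}
in which the two half crystals are replaced by linearly elastic
continua. Fino, Ibrahim and Monneau \cite{FIM} derived such a model
from a lattice that is harmonic away from the glide plane. Traveling
waves for \eqref{PN} were obtained by Gui and Zhao \cite{GZ}, and for
the heat equation with a bistable boundary reaction by Cabr\'e,
C\'onsul and Mand\'e \cite{CCM}. Note that \eqref{chain} has no
long-range elastic field, while \eqref{PN} has no Peierls threshold.

System \eqref{full} has both features, and much less is known about
it. Hudson and Ortner \cite{HO} proved the existence and stability of
a static screw dislocation in a nonlinear lattice. Alicandro, De Luca,
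Garroni and Ponsiglione \cite{ADGP} studied pinning and an effective
dynamics in the continuum limit. Moving dislocations were computed by
Fourier methods for piecewise linear forces by Celli and Flytzanis
\cite{CF} and Ishioka \cite{Ishioka}. The basic example with smooth
forces is the edge dislocation model
\begin{equation}\label{edge}
\begin{split}
m\ddot u_{i,j}+\dot u_{i,j}={}&u_{i+1,j}-2u_{i,j}+u_{i-1,j}\\
&+A\big[\sin(u_{i,j+1}-u_{i,j})+\sin(u_{i,j-1}-u_{i,j})\big]
\end{split}
\end{equation}
(see \cite{Landau,Carpio}). Carpio and Bonilla \cite{CB} found
numerically that its dislocations depin at a critical shear and then
move as traveling waves, and they gave a formal description of the
depinning. To our knowledge, the existence of these waves has not been
proved, for \eqref{edge} or for any other two-dimensional lattice with
a smooth periodic force between all adjacent rows.

We settle this problem when $m$ is below an explicit bound. For every
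shear below the ideal strength of the crystal, there is a dislocation
wave (Theorem \ref{ThExist}). Its speed $c(F)$ is unique, and so is its
profile, up to translation, when $c(F)\ne0$. The function $c$ is
continuous, vanishes exactly on an interval $[-F_P,F_P]$, and is
strictly increasing outside it. The threshold $F_P$ is strictly below
the ideal strength, so moving dislocations always exist (Theorem
\ref{ThKinetic}). Moreover, a dislocation released from rest travels
with asymptotic speed $c(F)$ (Theorem \ref{ThIVP}). No assumption is
made on the size of $A$ in \eqref{edge}. We work throughout with
solutions that are odd with respect to the glide plane, and the
uniqueness statements refer to monotone waves that slip along this
plane only.

There are three difficulties. Firstly, $g$ is not monotone, so
\eqref{full} has no comparison principle, and a priori the large stress
near a moving core could start slip on other planes. For odd solutions,
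the bonds across the glide plane become a boundary reaction, as in
\cite{FIM}. We observe that these bonds cannot transmit a stress larger
than $\max g$, and that this keeps every other bond in the interval
where $g$ increases. Secondly, the cross section is infinite and the
two perfect crystals are not exponentially stable, so the abstract
existence theorems for bistable monotone semiflows do not apply. We use
the dilation method of Yagisita \cite{Yagisita}, in the form given by
Fang and Zhao \cite{FZ}: it yields two waves with ordered speeds, and a
counter-propagation property prevents both of them from ending at the
intermediate state. Here that property follows from the recurrence of
planar networks. Thirdly, uniqueness requires a maximum principle for
the difference of two waves in a half plane, where the coefficients
depend on the waves themselves. We obtain it from decay estimates for
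the strain and its first difference, proved by doubling the row index
in the manner of Kruzhkov \cite{Kruzhkov}. The sliding method of
Berestycki and Nirenberg \cite{BN} then applies.

Section 2 contains the assumptions and the reduction to a monotone
problem. Waves are constructed in section 3, and the kinetic relation
is studied in section 4. Section 5 deals with the initial value
problem. In section 6, we treat \eqref{edge} and two screw dislocation
models in which $h$ is periodic as well. The gradient estimate needed
in section 4 is proved in the appendix.

\section{Notations and assumptions}

The following hypotheses are in force in sections 2--5.
\begin{enumerate}
\item[(H1)] ({\it Elastic rows}) $h\in C^1(\R)$ is odd, and
$0<h'\le L_h$ for some constant $L_h$.
\item[(H2)] ({\it Periodic shear force}) $g\in C^2(\R)$ is odd and
$2\pi$-periodic. There is $F_*\in(0,\pi)$ such that $g'>0$ on
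$(-F_*,F_*)$ and $g'<0$ on $(F_*,2\pi-F_*)$.
\item[(H3)] ({\it Strong damping}) $0\le m\le 1/(4\kappa)$, where
$\kappa:=4(L_h+L_g)$ and $L_g:=\max g'$.
\end{enumerate}
Thus $g(F_*)=\max g$ is the ideal strength. Let $\tilde g$ be the
continuous function that equals $g$ on $[-F_*,F_*]$ and has slope $L_g$
elsewhere. It is odd, strictly increasing and $L_g$-Lipschitz.

For $u=(u_{i,j})_{i\in\Z,\,j\ge1}$, we define the stresses
\[
\sigma_{i,0}:=g(2u_{i,1}),\qquad
\sigma_{i,j}:=\tilde g(u_{i,j+1}-u_{i,j}),\quad j\ge1,
\]
and the operators
\begin{gather*}
\cF[u]_{i,j}:=h(u_{i+1,j}-u_{i,j})-h(u_{i,j}-u_{i-1,j})
+\sigma_{i,j}-\sigma_{i,j-1},\\
\cP[u]:=u+\kappa^{-1}\cF[u].
\end{gather*}
We call $u$ {\it admissible} if $|u_{i,j+1}-u_{i,j}|\le F_*$ for all
$i\in\Z$ and $j\ge1$. If $u(t)$ is admissible for all $t$ and solves
\begin{equation}\label{half}
m\ddot u+\dot u=\cF[u],
\end{equation}
then its odd extension, given by $u_{i,1-j}=-u_{i,j}$, solves
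\eqref{full}. The same notations are used for profiles
$U=(U_j(\xi))_{\xi\in\R,\,j\ge1}$, with $\xi$ in place of $i$.
Inequalities between sequences or profiles are understood pointwise.

\begin{proposition}\label{PropP}
The operator $\cP$ has the following properties:
\begin{enumerate}
\item[(1)] $\cP[u]_{i,j}$ is a strictly increasing function of
$u_{i,j}$ and of the value of $u$ at each neighbor of $(i,j)$ in
$\{j\ge1\}$.
\item[(2)] If $u$ is admissible, then so is $\cP[u]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The dependence on the neighbors is strictly increasing because $h$ and
$\tilde g$ are. The slope with respect to $u_{i,j}$ is at least
$1-(2L_h+3L_g)/\kappa>0$. This proves (1).

Let $w_{i,j}:=u_{i,j+1}-u_{i,j}$, fix $(i,j)$, and write
$w_{i,j}=F_*-r$ with $r\ge0$. Since $w_{i\pm1,j}-w_{i,j}\le r$, the
terms containing $h$ contribute at most $2L_hr$ to
$\cF[u]_{i,j+1}-\cF[u]_{i,j}$. Every stress, including $\sigma_{i,0}$,
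is at most $g(F_*)$. Hence the other terms contribute
\[
\sigma_{i,j+1}-2\sigma_{i,j}+\sigma_{i,j-1}
\le 2g(F_*)-2g(F_*-r)\le2L_gr.
\]
Therefore $\cP[u]_{i,j+1}-\cP[u]_{i,j}\le F_*-r+r/2\le F_*$. The lower
bound follows because $\cP[-u]=-\cP[u]$.
\end{proof}

For $|F|\le F_*$, let $e^F_j:=F(j-\frac12)$ be the uniformly sheared
crystal. Both $e^F$ and $e^F+\pi$ are fixed points of $\cP$. Denote by
$\cM_F$ the set of admissible profiles $U=e^F+\phi$ such that each
$\phi_j$ is a nondecreasing function from $\R$ to $[0,\pi]$. This set
is convex and closed under pointwise limits. By Proposition
\ref{PropP}, $\cP$ maps it into itself.

By (H3), there are $\tau_1>0$ and $\tau_2\ge0$ such that
\[
m\partial_t^2+\partial_t+\kappa=\kappa(1+\tau_1\partial_t)(1+\tau_2\partial_t).
\]
Let $k$ be the density of $\tau_1E_1+\tau_2E_2$, where $E_1$ and $E_2$
are independent standard exponential variables. Then $k/\kappa$ is the
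Green function of this operator, and $k$ is bounded and positive on
$(0,\infty)$. Define
\[
Q_c[U](\xi):=\int_0^\infty k(s)\,\cP[U](\xi-cs)\,ds,\qquad c\in\R.
\]
The map $Q_c:\cM_F\to\cM_F$ is order preserving, $Q_0=\cP$, and
\begin{equation}\label{monoc}
Q_c[U]\le Q_{c'}[U]\quad\text{whenever } c\ge c' \text{ and } U\in\cM_F.
\end{equation}

\begin{definition}
A profile $U=e^F+\phi\in\cM_F$ is called a wave with shear $F$ and
speed $c$ if $U=Q_c[U]$. It connects $b_-$ to $b_+$ if
$\phi_j(\pm\infty)=b_\pm$ for every $j\ge1$. A dislocation wave is a
wave connecting $0$ to $\pi$.
\end{definition}

A profile $U\in\cM_F$ is a wave if and only if
$u_{i,j}(t)=U_j(\xi+i+ct)$ is a classical solution of \eqref{half} for
each $\xi$. Indeed, \eqref{half} reads
$(m\partial_t^2+\partial_t+\kappa)u=\kappa\cP[u]$, and the homogeneous
equation has no nonzero solution bounded on $\R$. Note also that the
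convolution of $k$ with a bounded function is uniformly continuous,
with a modulus that depends only on the bound. In particular, the rows
of a wave with $c\ne0$ are uniformly continuous. A wave with $c=0$ is a
family of equilibria and may be discontinuous.

Along a dislocation wave, the slip $u_{i,1}-u_{i,0}=2U_1$ increases from
$F$ to $F+2\pi$, and no other pair of rows slips. Since $h$ and $g$ are
odd, the transformation
\begin{equation}\label{sym}
(U(\xi),F,c)\mapsto(\pi-U(-\xi),-F,-c)
\end{equation}
takes dislocation waves to dislocation waves.

Finally, (H2) implies that for each $F\in(-F_*,F_*]$ there is a unique
$a=a(F)\in[0,\pi)$ such that
\begin{equation}\label{defa}
g(F+2b)>g(F)\ \text{ for } 0<b<a,\qquad
g(F+2b)<g(F)\ \text{ for } a<b<\pi.
\end{equation}
We have $a>0$ if $|F|<F_*$, and $a(F_*)=0$.

\section{Existence of dislocation waves}

We begin by identifying the possible end states of a wave.

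\begin{lemma}\label{LemEnds}
Let $F\in(-F_*,F_*]$. Every wave with shear $F$ connects $b_-$ to $b_+$
for some $b_\pm\in\{0,a,\pi\}$.
\end{lemma}
\begin{proof}
Letting $\xi\to+\infty$ in $U=Q_c[U]$, we see that the $\xi$-independent
profile $U(+\infty)$ is a zero of $\cF$. Its stresses $\sigma_j$,
$j\ge0$, are therefore all equal. Since $\tilde g$ is injective,
$\phi_j(+\infty)$ is an affine function of $j$. Being bounded, it is a
constant $b_+$. The equality $\sigma_0=\sigma_1$ now reads
$g(F+2b_+)=g(F)$, so $b_+\in\{0,a,\pi\}$. The same argument applies at
$-\infty$.
\end{proof}

The next lemma says that the state $a$ recedes from both of its
neighbors. It plays the role of the counter-propagation assumption in
\cite{FZ}.

\begin{lemma}\label{LemCounter}
The following statements hold:
\begin{enumerate}
\item[(1)] If $|F|<F_*$, every wave connecting $0$ to $a$ has speed $c<0$.
\item[(2)] If $F\in(-F_*,F_*]$, every wave connecting $a$ to $\pi$ has
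speed $c>0$.
\item[(3)] Let $|F|<F_*$ and $0<\theta_-<a<\theta_+<\pi$. Suppose that
$U^-$ and $U^+$ are waves with shear $F$ and speeds $c_-\ge c_+$, and
that $\theta_\pm$ lies between the end states of $U^\pm$. Then $U^-$ or
$U^+$ is a dislocation wave.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict the wave to $\xi\in\Z$, and write $v_x:=\phi_j(i)$ for
$x=(i,j)$. To each edge $xy$ of the half lattice we assign a conductance
$\omega_{xy}=\omega_{yx}$. It is $h(p)/p$ for a horizontal edge and
$(\tilde g(F+p)-\tilde g(F))/p$ for a vertical one, where $p$ is the
increment of $v$ to the right or upward; if $p=0$, we take
$\omega_{xy}=\kappa$. Then $0<\omega_{xy}\le\kappa$, and
\begin{equation}\label{network}
\cF[U]_x=\sum_{y\sim x}\omega_{xy}(v_y-v_x)
-\mathbf 1_{\{j=1\}}\big(g(F+2v_x)-g(F)\big).
\end{equation}
A connected subnetwork of $\Z^2$ with bounded conductances is recurrent,
by P\'olya's theorem and Rayleigh's monotonicity principle (see
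\cite[Chapter 2]{LP}). On a recurrent network, every bounded subharmonic
or superharmonic function is constant.

Suppose that $U$ connects $0$ to $a$ and $c\ge0$. By \eqref{monoc},
$U\le\cP[U]$, that is, $\cF[U]\ge0$. Since $0\le v\le a$, it follows
from \eqref{defa} and \eqref{network} that $v$ is subharmonic. Hence $v$
is constant, which is absurd. If $U$ connects $a$ to $\pi$ and $c\le0$,
then $v$ is superharmonic for the same reasons, and we reach the same
contradiction.

In (3), Lemma \ref{LemEnds} shows that $U^-$ connects $0$ to $a$ or
$\pi$, and that $U^+$ connects $0$ or $a$ to $\pi$. If neither were a
dislocation wave, (1) and (2) would give $c_-<0<c_+$.
\end{proof}

As in \cite{Yagisita,FZ}, we perturb the problem by a dilation. For
$\eps>0$, let
\[
G_\eps[U](\xi):=\int_0^\infty k(s)\,\cP[U]\big((1+\eps s)\xi\big)\,ds.
\]
This is $Q_c$ with the slowly varying speed $c=-\eps\xi$, and it is an
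order preserving map of $\cM_F$ into itself. Put
$K:=1+2\max|g'|/\kappa$, and fix $\bar c>0$ so large that
$K\int_0^\infty k(s)\exp(1-\bar cs)\,ds\le1$. Define
\[
\overline\phi_\eps(\xi):=\pi\min\{1,\exp(\xi+\bar c/\eps)\},\qquad
\underline\phi_\eps(\xi):=\pi-\overline\phi_\eps(-\xi).
\]

\begin{lemma}\label{LemFixed}
For $|F|<F_*$ and $\eps>0$, the map $G_\eps$ has a fixed point
$e^F+\phi\in\cM_F$ with
$\underline\phi_\eps\le\phi_j\le\overline\phi_\eps$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Set $\overline U:=e^F+\overline\phi_\eps$ and
$\underline U:=e^F+\underline\phi_\eps$. Both belong to $\cM_F$, and
$\underline U\le\overline U$. For a constant $b\ge0$, we have
$\cP[e^F+b]\le e^F+Kb$. Proposition \ref{PropP}(1) then gives
\[
\cP[\overline U](x)\le e^F+K\overline\phi_\eps(x+1),\qquad x\in\R.
\]
If $\xi\le-\bar c/\eps$, then $(1+\eps s)\xi\le\xi-\bar cs$, so
\[
G_\eps[\overline U](\xi)-e^F\le
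K\pi\exp(\xi+\bar c/\eps)\int_0^\infty k(s)\exp(1-\bar cs)\,ds
\le\overline\phi_\eps(\xi).
\]
For the other $\xi$, we have
$G_\eps[\overline U](\xi)\le e^F+\pi=\overline U(\xi)$. Thus
$G_\eps[\overline U]\le\overline U$. Applying this with $-F$ in place of
$F$ and using the transformation $U\mapsto\pi-U(-\,\cdot)$, we get
$G_\eps[\underline U]\ge\underline U$. The iterates
$G_\eps^n[\underline U]$ increase with $n$ and stay below $\overline U$.
By dominated convergence, their pointwise limit is a fixed point.
\end{proof}

The following compactness statement will be used with $\eps_n>0$ in
this section and with $\eps_n=0$ in the next one.

\begin{lemma}\label{LemLimit}
Let $F_n\to F\in(-F_*,F_*]$ and $\eps_n\to0$. Assume that
$U^n=e^{F_n}+\phi^n\in\cM_{F_n}$ satisfies $\phi^n_1(-\infty)=0$,
$\phi^n_1(+\infty)=\pi$, and
\[
U^n(\xi)=\int_0^\infty k(s)\,\cP[U^n]\big(\xi-(c_n-\eps_n\xi)s\big)\,ds,
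\qquad\xi\in\R.
\]
Given $\theta\in(0,\pi)$, let
$\xi_n(\theta):=\inf\{\xi:\phi^n_1(\xi)\ge\theta\}$. If
$c_n-\eps_n\xi_n(\theta)\to c\in\R$, then there is a wave with shear $F$
and speed $c$ whose end states satisfy $b_-\le\theta\le b_+$.
\end{lemma}
\begin{proof}
The translates $V^n:=U^n(\cdot+\xi_n(\theta))$ satisfy
\begin{equation}\label{Vn}
V^n(\xi)=\int_0^\infty k(s)\,\cP[V^n]\big(\xi-\hat c_n(\xi)s\big)\,ds,
\end{equation}
where $\hat c_n(\xi)\to c$ for every $\xi$. By Helly's theorem and a
diagonal argument in $j$, a subsequence converges pointwise to some
$V\in\cM_F$, and then $\cP[V^n]\to\cP[V]$ pointwise. Since these
functions are nondecreasing, $\cP[V^n]_j(x_n)\to\cP[V]_j(x)$ whenever
$x_n\to x$ and $\cP[V]_j$ is continuous at $x$. This excludes only
countably many $x$. We may therefore pass to the limit in \eqref{Vn},
for all $\xi$ if $c\ne0$, and for all but countably many $\xi$ if $c=0$.
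For these $\xi$ we obtain $V(\xi)=Q_c[V](\xi)$. Taking limits from the
right, we find that $U(\xi):=V(\xi+)$ satisfies $U=Q_c[U]$ everywhere.
Finally, $U_1-e^F_1\le\theta$ on $(-\infty,0)$ and
$U_1-e^F_1\ge\theta$ on $(0,\infty)$, so Lemma \ref{LemEnds} gives
$b_-\le\theta\le b_+$.
\end{proof}

These lemmas combine to give the existence theorem.

\begin{theorem}\label{ThExist}
Assume (H1)--(H3). For every $F\in(-F_*,F_*)$, there is a dislocation
wave with shear $F$ and some speed $c\in[-\bar c,\bar c]$.
\end{theorem}
\begin{proof}
Let $\eps_n\downarrow0$, and let $U^n$ be the fixed point of $G_{\eps_n}$
given by Lemma \ref{LemFixed}. It satisfies the equation in Lemma
\ref{LemLimit} with $c_n=0$. Fix $0<\theta_-<a<\theta_+<\pi$. The bounds
in Lemma \ref{LemFixed} give $|\xi_n(\theta_\pm)|\le\bar c/\eps_n+C$,
with $C$ independent of $n$. Along a subsequence,
\[
-\eps_n\xi_n(\theta_\pm)\to c_\pm\in[-\bar c,\bar c],
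\]
and $c_-\ge c_+$ because $\xi_n(\theta_-)\le\xi_n(\theta_+)$. Lemma
\ref{LemLimit} provides two waves to which Lemma \ref{LemCounter}(3)
applies.
\end{proof}

\section{The kinetic relation}

In this section, we show that the shear determines the speed. We first
estimate the strain far from the glide plane, then compare two waves,
and finally describe the function $c(F)$. All shears are assumed to lie
in $(-F_*,F_*)$ unless otherwise stated.

\subsection{Decay of the strain}

\begin{lemma}\label{LemDecay}
Let $e^F+\phi$ be a wave, and put $w_j:=\phi_{j+1}-\phi_j$. Then
\[
\sup_\xi|w_j(\xi)|\le\frac\pi j\quad\text{for } j\ge1,\qquad
\lim_{j\to\infty}\,j\sup_\xi|w_{j+1}(\xi)-w_j(\xi)|=0.
\]
\end{lemma}
\begin{proof}
The first assertion is Proposition \ref{PropGrad}, applied to
$z_{i,n}(t)=\phi_{n+1}(\xi+i+ct)$ with $H_{i,t}=h$,
$\Gamma(p)=\tilde g(F+p)$ and $N=\pi$.

If the second assertion fails, there are $\eta>0$, $j_n\to\infty$ and
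$\xi_n\in\R$ with $j_n|w_{j_n+1}(\xi_n)-w_{j_n}(\xi_n)|\ge\eta$. Define
\begin{align*}
z^n_{i,l}(t)&:=j_n\,w_{j_n+l}(\xi_n+i+ct),\\
d^n_{i,l}(t)&:=\phi_{j_n+l}(\xi_n+i+1+ct)-\phi_{j_n+l}(\xi_n+i+ct).
\end{align*}
For fixed $l\in\Z$, we have $|z^n_{i,l}|\le\pi j_n/(j_n+l)$, and
$d^n_{i,l}-d^n_{i,0}\to0$ uniformly. Subtracting the wave equations for
the rows $j_n+l+1$ and $j_n+l$, we obtain
$z^n=k*(z^n+\kappa^{-1}R^n)$, where the convolution is in $t$ and
\begin{align*}
R^n_{i,l}={}&\beta^n_{i,l}(z^n_{i+1,l}-z^n_{i,l})
-\beta^n_{i-1,l}(z^n_{i,l}-z^n_{i-1,l})\\
&+g_n(z^n_{i,l+1})-2g_n(z^n_{i,l})+g_n(z^n_{i,l-1}).
\end{align*}
Here $\beta^n_{i,l}$ is the mean value of $h'$ between $d^n_{i,l}$ and
$d^n_{i,l+1}$, and $g_n(p):=j_n(g(F+p/j_n)-g(F))$.

For fixed $i$ and $l$, the functions $z^n_{i,l}$ and $d^n_{i,0}$ are
convolutions of $k$ with uniformly bounded functions, so they are
equicontinuous. Along a subsequence, they converge locally uniformly to
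limits $z_{i,l}$ and $d_i$, with $|z|\le\pi$. By dominated convergence,
$z$ satisfies equation \eqref{abstract} of the appendix for all
$l\in\Z$, with
\[
H_{i,t}(p)=h'(d_i(t))\,p,\qquad\Gamma(p)=g'(F)\,p.
\]
Apply Proposition \ref{PropGrad} to the rows $l\ge-l_0$, and let
$l_0\to\infty$. This gives $z_{0,1}(0)=z_{0,0}(0)$, which contradicts
the choice of $j_n$ and $\xi_n$.
\end{proof}

\subsection{Comparison of two waves}

In this subsection, $U$ is a dislocation wave with shear $F$ and speed
$c$, and $V$ is one with shear $F'$ and speed $c'$. We assume that
\begin{equation}\label{order}
F\le F'\quad\text{and}\quad c\ge c'.
\end{equation}
By \eqref{monoc}, $V\ge Q_c[V]$. Hence $Z:=U-V$ satisfies
\begin{equation}\label{Zineq}
Z(\xi)\le\int_0^\infty k(s)\,\big(\cP[U]-\cP[V]\big)(\xi-cs)\,ds.
\end{equation}
The next lemma reduces the comparison of $U$ and $V$ to the first row.

\begin{lemma}\label{LemPL}
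Under \eqref{order}, the numbers $\mu_j:=\sup_\xi Z_j(\xi)$ are
nonincreasing in $j$.
\end{lemma}
\begin{proof}
Put $\delta_j:=\mu_{j+1}-\mu_j$. We first claim that, for $j\ge2$,
$\delta_{j-1}>0$ implies $\delta_j>0$. Otherwise $U\le V+\mu_j$ in the
rows $j$ and $j+1$, and $U\le V+\mu_j-\delta_{j-1}$ in the row $j-1$.
Proposition \ref{PropP}(1) gives
$\cP[U]_j-\cP[V]_j\le\mu_j-\eta$, where
\[
\eta:=\kappa^{-1}\min_{|p|\le F_*}
\big(\tilde g(p+\delta_{j-1})-\tilde g(p)\big)>0.
\]
Then \eqref{Zineq} yields $\mu_j\le\mu_j-\eta$, and the claim follows.

Thus, if the lemma is false, $\delta_j>0$ for all large $j$. This is
impossible when $F<F'$, since then $\mu_j\to-\infty$. Let $F=F'$, so
that $|\mu_j|\le\pi$. Denote by $\gamma_j(\xi)$ the mean value of $g'$
between $U_{j+1}(\xi)-U_j(\xi)$ and $V_{j+1}(\xi)-V_j(\xi)$. For
$j\ge2$, the number $(\cP[U]-\cP[V])_j(\xi)$ is a convex combination of
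$Z_j(\xi)$, $Z_j(\xi\pm1)$, $Z_{j+1}(\xi)$ and $Z_{j-1}(\xi)$. The last
two have the weights $\gamma_j(\xi)/\kappa$ and
$\gamma_{j-1}(\xi)/\kappa$. Hence \eqref{Zineq} implies
\begin{equation}\label{fluxes}
\sup_\xi\big(\gamma_j(\xi)\delta_j-\gamma_{j-1}(\xi)\delta_{j-1}\big)\ge0.
\end{equation}
Since $g\in C^2$, Lemma \ref{LemDecay} shows that $\gamma_j\to g'(F)>0$
and $j(\gamma_j-\gamma_{j-1})\to0$ uniformly in $\xi$. For large $j$, we
therefore have $\gamma_j\ge g'(F)/2$ and
$\gamma_{j-1}\ge(1-1/j)\gamma_j$, and \eqref{fluxes} gives
$j\delta_j\ge(j-1)\delta_{j-1}$. Consequently $\sum_j\delta_j=+\infty$,
contrary to $|\mu_j|\le\pi$.
\end{proof}

\begin{proposition}\label{PropSlide}
Assume \eqref{order}, and suppose that $c$ and $c'$ are not both zero.
Then $F=F'$, $c=c'$, and $V$ is a translate of $U$.
\end{proposition}
\begin{proof}
One-sided limits of a wave are again waves. So we may assume that $U$ is
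right continuous and $V$ is left continuous; this changes only a profile
of speed zero. Let $V^\tau:=V(\cdot+\tau)$. The function
$U_1(\xi)-V^\tau_1(\xi)$ is upper semicontinuous in $(\xi,\tau)$. Its
supremum $\mu(\tau)$ over $\xi$ is nonincreasing in $\tau$. It is also
continuous, because one of $U_1$ and $V_1$ is uniformly continuous.
Choose $R>0$ such that
\[
2U_1\le F_*\ \text{ on }(-\infty,-R],\qquad
2V_1\ge2\pi-F_*\ \text{ on }[R,\infty).
\]
The proof has three steps.

Firstly, we show that
\begin{equation}\label{window}
U_1\le V_1^\tau\ \text{ on }[-R,R-\tau]\quad\Longrightarrow\quad\mu(\tau)\le0.
\end{equation}
Suppose instead that $\mu:=\mu(\tau)>0$, and let $Z:=U-V^\tau$. Since
$Z_1(\pm\infty)=(F-F')/2\le0$, the supremum $\mu$ is attained. By Lemma
\ref{LemPL}, $Z_2\le\mu$. With $\lambda:=(2L_h+L_g)/\kappa\le1/2$, we
obtain at every point
\begin{equation}\label{row1}
(\cP[U]-\cP[V^\tau])_1\le\lambda\mu+(1-\lambda)Z_1
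-\kappa^{-1}\big(g(2U_1)-g(2V_1^\tau)\big).
\end{equation}
Where $Z_1\le0$, the right side is at most $\lambda\mu$, because
$2L_g/\kappa\le1-\lambda$. Where $Z_1>0$, we have $\xi<-R$ or
$\xi+\tau>R$. Then $2U_1$ and $2V^\tau_1$ lie both in $[-F_*,F_*]$ or
both in $[2\pi-F_*,2\pi+F_*]$, so $g(2U_1)>g(2V_1^\tau)$. Thus the left
side of \eqref{row1} is everywhere less than $\mu$. This contradicts
\eqref{Zineq} at a maximum point of $Z_1$.

Secondly, we slide $V$ until it touches $U$. By \eqref{window},
$\mu(\tau)\le0$ for $\tau>2R$. On the other hand, $\mu(\tau)>0$ for very
negative $\tau$, since
$U_1(+\infty)-V_1(-\infty)=\pi-(F'-F)/2>0$. Hence there is a least
$\tau^*$ with $\mu(\tau^*)\le0$, and $U\le V^{\tau^*}$ by Lemma
\ref{LemPL}. Suppose that $U_1<V_1^{\tau^*}$ everywhere. By upper
semicontinuity, $U_1<V_1^\tau$ on $[-R,R-\tau^*+1]$ for some
$\tau\in(\tau^*-1,\tau^*)$. Then \eqref{window} contradicts the
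minimality of $\tau^*$. So, after translating $V$, we have $U\le V$ and
$U_1(\xi_0)=V_1(\xi_0)$ for some $\xi_0$.

Finally, we propagate the contact. Let $\hat c$ be a nonzero element of
$\{c,c'\}$. By \eqref{monoc},
\[
U\le Q_{\hat c}[U]\le Q_{\hat c}[V]\le V.
\]
If $U_j(\xi)=V_j(\xi)$, then $\cP[U]_j=\cP[V]_j$ at $x=\xi-\hat cs$ for
almost every $s>0$. By Proposition \ref{PropP}(1), $U$ and $V$ agree at
$(x,j)$, at $(x\pm1,j)$, and at $x$ in the adjacent rows. Starting from
$(\xi_0,1)$ and iterating, we see that they agree almost everywhere in
every row. Both are monotone and one is continuous, so $U=V$ and $F=F'$.
If $c>c'$, the identity $Q_c[U]=Q_{c'}[U]$ forces the nondecreasing
function $\cP[U]_1$ to be constant. Then $U_1$ is constant as well, which
is false. Hence $c=c'$.
\end{proof}

\subsection{The Peierls threshold}

We can now state the main result of the paper.

\begin{theorem}\label{ThKinetic}
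Assume (H1)--(H3). For each $F\in(-F_*,F_*)$, there is exactly one number
$c(F)$ that is the speed of a dislocation wave with shear $F$. Moreover:
\begin{enumerate}
\item[(1)] The function $c$ is odd, bounded and continuous.
\item[(2)] There is $F_P\in[0,F_*)$, independent of $m$, such that
$c=0$ on $[0,F_P]$, while $c$ is positive and strictly increasing on
$(F_P,F_*)$.
\item[(3)] If $|F|>F_P$, the dislocation wave $U$ is unique up to
translation, and
\begin{equation}\label{energy}
c(F)\sum_{j\ge1}\int_\R U_j'(\xi)^2\,d\xi=\pi g(F).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{ThExist} gives existence and the bound $|c|\le\bar c$.
Proposition \ref{PropSlide} with $F=F'$ gives the uniqueness of the
speed, and that of the profile when the speed is not zero. Oddness then
follows from \eqref{sym}.

Let $F_n\to F\in(-F_*,F_*)$ and $c(F_n)\to c^*$. Apply Lemma
\ref{LemLimit} to the corresponding dislocation waves, with $\eps_n=0$
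and with two levels $\theta_-<a<\theta_+$. By Lemma \ref{LemCounter}(3),
there is a dislocation wave with shear $F$ and speed $c^*$. Hence
$c^*=c(F)$, and (1) holds.

If $F<F'$, Proposition \ref{PropSlide} shows that either $c(F)<c(F')$ or
$c(F)=c(F')=0$. Let $F_P:=\sup\{F:c(F)=0\}\ge0$. This number does not
depend on $m$, because the equation $U=Q_0[U]$ does not. For (2), it
remains to exclude $F_P=F_*$. In that case, Lemma \ref{LemLimit} with
$F_n\uparrow F_*$ and $\theta=\pi/2$ would produce a wave with shear $F_*$
and speed zero. By Lemma \ref{LemEnds}, this wave would connect
$a(F_*)=0$ to $\pi$, contrary to Lemma \ref{LemCounter}(2).

To prove \eqref{energy}, multiply $mc^2U_j''+cU_j'=\cF[U]_j$ by $U_j'$
and integrate. The function $U_j'$ is nonnegative, integrable and
uniformly continuous. It thus vanishes at $\pm\infty$, and the inertial
term drops out. With $d(\xi):=U_j(\xi+1)-U_j(\xi)$, the terms containing
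$h$ give $-\int h(d)d'=0$. Furthermore,
\[
\int\sigma_j\,(U_{j+1}'-U_j')=0\quad(j\ge1),\qquad
\int\sigma_0\,U_1'=\frac12\int_F^{F+2\pi}g=0.
\]
Summing over $j\le J$, we get
$c\sum_{j\le J}\int(U_j')^2=\int\sigma_JU_J'$. By Lemma \ref{LemDecay},
the right side tends to $\pi g(F)$ as $J\to\infty$.
\end{proof}

\begin{remark}
Multiplied by $2c$, identity \eqref{energy} says that the power
dissipated in the whole lattice equals the speed times the
Peach--Koehler force $2\pi g(F)$. The uniqueness of the speed also shows
that resting and moving dislocation waves never coexist. Thus the static
and dynamic Peierls stresses, which are distinguished in \cite{CB},
coincide for these waves under (H3).
\end{remark}

\section{The initial value problem}

We now release a dislocation from rest. Let $|F|<F_*$, and let $u^0$ be
an admissible sequence such that
\begin{equation}\label{data}
\begin{gathered}
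e^F\le u^0\le e^F+\pi,\\
\lim_{i\to-\infty}u^0_{i,j}=e^F_j,\qquad
\lim_{i\to+\infty}u^0_{i,j}=e^F_j+\pi\qquad\text{for each } j\ge1.
\end{gathered}
\end{equation}
No monotonicity in $i$ is required. An example is the sharp cut
$u^0_{i,j}=e^F_j+\pi\mathbf 1_{\{i\ge1\}}$. We extend $u^0$ oddly to
$j\le0$. The right side of \eqref{full} is globally Lipschitz on
$u^0+\ell^\infty(\Z^2)$. So there is a unique solution in this space with
$u(0)=u^0$ and, if $m>0$, $\dot u(0)=0$.

Put $S(t):=\int_t^\infty k$, and define
\[
T[v](t):=S(t)u^0+\int_0^tk(s)\,\cP[v(t-s)]\,ds,\qquad t\ge0.
\]

\begin{lemma}\label{LemIVP}
On $\{j\ge1\}$, the solution $u(t)$ is admissible and satisfies
$e^F\le u(t)\le e^F+\pi$. If $\overline u(t)\ge e^F$ is componentwise
continuous and $T[\overline u]\le\overline u$, then $u\le\overline u$.
\end{lemma}
\begin{proof}
Equation \eqref{half} with the given initial conditions is equivalent
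to the Volterra equation $u=T[u]$. Since $k$ is bounded and $\cP$ is
Lipschitz on $e^F+\ell^\infty$, the Picard iterates $T^n[e^F]$ converge to
its solution on bounded time intervals. By Proposition \ref{PropP} and
induction, all the iterates are admissible, lie between $e^F$ and
$e^F+\pi$, and lie below $\overline u$. The limit has the same
properties. Being admissible, it extends oddly to the solution of
\eqref{full}.
\end{proof}

\begin{theorem}\label{ThIVP}
Assume (H1)--(H3), and let $u^0$ be admissible and satisfy \eqref{data}.
Then, for every $j\ge1$ and $\eta>0$,
\begin{gather*}
\lim_{t\to\infty}\ \sup_{i\le-(c(F)+\eta)t}|u_{i,j}(t)-e_j^F|=0,\\
\lim_{t\to\infty}\ \sup_{i\ge-(c(F)-\eta)t}|u_{i,j}(t)-e_j^F-\pi|=0.
\end{gather*}
\end{theorem}
\begin{proof}
In view of the symmetry \eqref{sym}, it suffices to prove the first
limit. Take $F'>F$ so close to $F$ that $c':=c(F')<c(F)+\eta$, and put
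$\delta:=(F'-F)/2$. Let $V$ be a dislocation wave with shear $F'$, and
set $\overline u_{i,j}(t):=V_j(i+\tau+c't)$. Then
\begin{equation}\label{tail}
(\overline u-T[\overline u])_{i,j}(t)=\int_t^\infty k(s)
\Big(\cP[V]_j\big(i+\tau-c'(s-t)\big)-u^0_{i,j}\Big)\,ds.
\end{equation}
We claim that this is nonnegative for all $i,j,t$ when $\tau$ is large.

Since $\cP[V]_j\ge e^F_j+(2j-1)\delta$, the integrand is nonnegative if
$(2j-1)\delta\ge\pi$ or $u^0_{i,j}\le e_j^F+\delta$. By \eqref{data}, the
remaining sites lie in a set $\{j\le J,\ i\ge-I\}$. Fix $r>0$ with
$(\pi+\delta/2)S(r)\le\delta/2$. The integrand is always at least $-\pi$.
Since $\cP[V]_j(+\infty)\ge e^F_j+\pi+\delta$, for large $\tau$ it is at
least $\delta/2$ at the remaining sites whenever $t\le s\le t+r$. The
density $k$ is log-concave, hence so is $S$, and therefore
$S(t+r)\le S(t)S(r)$. Consequently \eqref{tail} is at least
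\[
\frac\delta2\big(S(t)-S(t+r)\big)-\pi S(t+r)
\ge S(t)\Big(\frac\delta2-\Big(\pi+\frac\delta2\Big)S(r)\Big)\ge0.
\]

Lemma \ref{LemIVP} now gives $e_j^F\le u_{i,j}(t)\le V_j(i+\tau+c't)$. As
$c'<c(F)+\eta$, the upper limit of the first supremum is at most
$(2j-1)\delta$. We conclude by letting $F'\downarrow F$.
\end{proof}

\section{Applications}

We apply the above results to the edge dislocation model \eqref{edge},
and then to screw dislocation models in which both lattice directions
carry periodic forces.

\subsection{An edge dislocation model}

Equation \eqref{edge} is \eqref{full} with $h(p)=p$ and $g(p)=A\sin p$.
Here $F_*=\pi/2$, $L_h=1$ and $L_g=A$.

\begin{theorem}\label{ThEdge}
Let $A>0$ and $0\le m\le1/(16(1+A))$. Then the conclusions of Theorems
\ref{ThKinetic} and \ref{ThIVP} hold for \eqref{edge}. In particular,
there is $F_P(A)<\pi/2$ such that \eqref{edge} has a traveling
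dislocation with nonzero speed whenever $F_P(A)<|F|<\pi/2$. Moreover:
\begin{enumerate}
\item[(1)] $\sin F_P(A)\le\pi\sqrt{2\pi A}$.
\item[(2)] $F_P(A)>0$ for $A\ge9$, and $F_P(A)\to\pi/2$ as $A\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (1) and (2) need a proof. Suppose that $c(F)=0$, and let $u$ be the
restriction of a dislocation wave to $\xi\in\Z$. Put
$d_{i,j}:=u_{i+1,j}-u_{i,j}$, $w_{i,j}:=u_{i,j+1}-u_{i,j}$ and
$w_{i,0}:=2u_{i,1}$. Then $d_{i,j}\ge0$, $\sum_id_{i,j}=\pi$, and
\begin{equation}\label{static}
d_{i,j}-d_{i-1,j}+A(\sin w_{i,j}-\sin w_{i,j-1})=0.
\end{equation}
Thus $d_{i+l,j}\ge(d_{i,j}-2A|l|)_+$. Summing over $l$ gives
$\pi\ge d_{i,j}^2/(2A)$, so $D:=\sup d_{i,j}\le\min\{\pi,\sqrt{2\pi A}\}$.

Let $s_{i,j}:=\frac12(\sin w_{i,j}+\sin w_{i+1,j})$. Multiplying
\eqref{static} by $d_{i,j}+d_{i-1,j}$ and summing over $i$, we get
\[
\Pi_j:=\sum_is_{i,j}d_{i,j}=\sum_is_{i,j-1}d_{i,j}.
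\]
Hence $\Pi_1=E_0/2$ and $\Pi_{j+1}-\Pi_j=E_j$, where
$E_j:=\sum_is_{i,j}(w_{i+1,j}-w_{i,j})$. Each $E_j$ is a trapezoidal sum
for the integral of $\sin$ from $F$ to $F$, or to $F+2\pi$ if $j=0$. These
integrals vanish, so $|E_j|\le\frac1{12}\sum_i|w_{i+1,j}-w_{i,j}|^3$.

We have $\sum_i|w_{i+1,j}-w_{i,j}|\le2\pi$ for all $j\ge0$. Each term is
at most $2D$ if $j=0$, and, by Lemma \ref{LemDecay}, at most
$\min\{D,2\pi/j\}$ if $j\ge1$. The same lemma gives $\Pi_j\to\pi\sin F$.
Therefore
\[
\pi|\sin F|\le\frac\pi3D^2+\frac\pi6\int_0^\infty\min\{D,2\pi/y\}^2\,dy
=\frac\pi3D^2+\frac{2\pi^2}3D\le\pi^2D,
\]
and (1) follows.

For (2), we construct a stationary barrier. Let $F\ge0$ and
$0<\delta\le\pi/4$, with $F+\delta<\pi/2$. Put
$\rho:=1-\delta/(\pi-\delta)$ and $y_j:=(\pi-\delta)\rho^{j-1}$, and
define
\[
\overline u_{i,j}:=e^F_j+\pi-y_j\mathbf 1_{\{i\le0\}}.
\]
Clearly $\cF[\overline u]_{i,j}\le0$ for $i\ge1$. For $i\le0$, the
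horizontal force is at most $y_j$, and $2\overline u_{i,1}=F+2\delta$. The
vertical strains are $F+p_j$, where $p_j=(1-\rho)y_j\le p_1=\delta$ and
$p_{j-1}-p_j=(1-\rho)^2y_j/\rho$. Hence $\cF[\overline u]\le0$ everywhere,
provided that
\begin{equation}\label{pin}
A\big(\sin(F+2\delta)-\sin(F+\delta)\big)\ge\pi-\delta,\qquad
A(1-\rho)^2\cos(F+\delta)\ge\rho.
\end{equation}
In that case, Lemma \ref{LemIVP} keeps the solution starting from the
sharp cut below $\overline u$. By Theorem \ref{ThIVP}, $c(F)\le0$, so
$F\le F_P$.

For $\delta=\pi/4$ and $F=0$, conditions \eqref{pin} read
$A(1-1/\sqrt2)\ge3\pi/4$ and $A\ge6\sqrt2$. Both are strict when $A\ge9$,
so they persist for small $F>0$. For any $F\in[0,\pi/2)$, conditions
\eqref{pin} hold with $\delta=(\pi/2-F)/2$ once $A$ is large.
\end{proof}

\subsection{Two screw dislocation models}

For a screw dislocation, the displacement is normal to the lattice
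plane, and the horizontal force is periodic too (see \cite{HO,ADGP}). We
consider
\begin{equation}\label{screw}
\begin{split}
m\ddot u_{i,j}+\dot u_{i,j}={}&f(u_{i+1,j}-u_{i,j})+f(u_{i-1,j}-u_{i,j})\\
&+g(u_{i,j+1}-u_{i,j})+g(u_{i,j-1}-u_{i,j})
\end{split}
\end{equation}
in either of the following cases.
\begin{enumerate}
\item[(S1)] ({\it Isotropic crystal}) $f=g$ satisfies (H2), $g'\le1$, and
$g(p)=p$ for $|p|\le3\pi/5$. The mass satisfies $0\le m\le1/32$.
\item[(S2)] ({\it Anisotropic XY lattice}) $f=\sin$ and $g=A\sin$, with
$0<A<1-1/\sqrt2$. The mass satisfies $0\le m\le1/(16(1+A))$.
\end{enumerate}
For $m=0$, case (S2) is also a lattice of identical Kuramoto
oscillators, and the dislocation is a phase vortex. Since $f$ violates
(H1), we need a bound on the horizontal strain of a wave.

\begin{lemma}\label{LemHoriz}
Assume (H1)--(H3), and let $h$ be concave on $[0,\pi]$. For any wave $U$,
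the number $D:=\sup_{j,\xi}\big(U_j(\xi+1)-U_j(\xi)\big)$ satisfies
\[
h(D)-h\Big(\frac{\pi-D}2\Big)\le q(D),\qquad
q(d):=\min\{g(F_*),\,L_g(\pi-d)\}.
\]
\end{lemma}
\begin{proof}
Fix $j$ and $\xi$. Let $d_-,d,d_+$ be the increments of $U_j$ over
$[\xi-1,\xi]$, $[\xi,\xi+1]$ and $[\xi+1,\xi+2]$, and put $r:=D-d\ge0$. We
estimate $\cF[U]_j(\xi+1)-\cF[U]_j(\xi)$. Since $d_-+d+d_+\le\pi$, its
horizontal part is
\[
h(d_-)+h(d_+)-2h(d)\le2h\Big(\frac{\pi-d}2\Big)-2h(d)
\le2h\Big(\frac{\pi-D}2\Big)-2h(D)+3L_hr.
\]
The stress $\sigma_j$ contributes at most $L_gr$, and so does
$\sigma_{j-1}$ if $j\ge2$. For $j=1$, the stress $\sigma_0$ contributes
\[
g(2U_1(\xi)+2\pi)-g(2U_1(\xi)+2d)\le2q(d)\le2q(D)+2L_gr.
\]
Let $\Xi:=h((\pi-D)/2)-h(D)+q(D)$. Since $q(D)\ge0$, in all cases
\[
\cP[U]_j(\xi+1)-\cP[U]_j(\xi)
\le D-r+\frac{3(L_h+L_g)r+2\Xi}\kappa\le D+\frac{2\Xi}\kappa.
\]
The equation $U=Q_c[U]$ then gives $D\le D+2\Xi/\kappa$, that is,
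$\Xi\ge0$.
\end{proof}

\begin{theorem}
Assume (S1) or (S2). For every $F\in(-F_*,F_*)$, system \eqref{screw} has
a solution of the form
\[
u_{i,j}(t)=-u_{i,1-j}(t)=U_j(i+c(F)t),\qquad j\ge1,
\]
where $U\in\cM_F$, $U(-\infty)=e^F$ and $U(+\infty)=e^F+\pi$. The function
$c$ has properties (1) and (2) of Theorem \ref{ThKinetic}. In particular,
the screw dislocation moves for all $F$ in a nonempty interval
$(F_P,F_*)$.
\end{theorem}
\begin{proof}
In case (S1), take $h(p)=p$ and $\ell=3\pi/5$. Lemma \ref{LemHoriz} gives
$D-(\pi-D)/2\le\pi-D$, that is, $D\le\ell$.

In case (S2), choose $\ell\in(\pi/3,\pi/2)$ such that
$\sin\ell-\sin((\pi-\ell)/2)>A$. Let $h=\sin$ on $[-\ell,\ell]$, and
continue $h$ by its tangent lines outside this interval. Since
$h(D)-h((\pi-D)/2)$ increases with $D$ and $q\le A$, Lemma \ref{LemHoriz}
gives $D<\ell$.

In both cases (H1)--(H3) hold, and $h=f$ on $[-\ell,\ell]$. Hence the odd
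extensions of the waves in Theorem \ref{ThKinetic} solve \eqref{screw}.
\end{proof}

\begin{remark}
Our proofs do not cover weak damping, for which the Green function of
$m\partial_t^2+\partial_t+\kappa$ changes sign, nor the isotropic XY
lattice $f=g=\sin$. We also do not know whether $F_P(A)>0$ for every
$A>0$ in Theorem \ref{ThEdge}, or whether the waves are stable under
perturbations that are not odd.
\end{remark}

\section{Appendix}

Here we prove the estimate that was used twice in Lemma \ref{LemDecay}.
The argument is a lattice version of Kruzhkov's doubling of the space
variable \cite{Kruzhkov}.

\begin{proposition}\label{PropGrad}
For $i\in\Z$ and $t\in\R$, let $H_{i,t}:\R\to\R$ be nondecreasing and
$L_h$-Lipschitz. Let $\Gamma:\R\to\R$ be strictly increasing and
$L_g$-Lipschitz. Suppose that the functions $z_{i,n}(t)$, $i\in\Z$,
$n\ge0$, $t\in\R$, take values in one interval of length $N$. Suppose also
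that, for all $n\ge1$,
\begin{equation}\label{abstract}
z_{i,n}(t)=\int_0^\infty k(s)\,\big(z_{i,n}+\kappa^{-1}R_{i,n}\big)(t-s)\,ds,
\end{equation}
where
\begin{align*}
R_{i,n}(t):={}&H_{i,t}(z_{i+1,n}-z_{i,n})-H_{i-1,t}(z_{i,n}-z_{i-1,n})\\
&+\Gamma(z_{i,n+1}-z_{i,n})-\Gamma(z_{i,n}-z_{i,n-1}).
\end{align*}
Then $|z_{i,n}(t)-z_{i,n-1}(t)|\le N/n$ for all $i$, $t$ and $n\ge1$.
\end{proposition}
\begin{proof}
Fix $\eps>0$. For $n\ge1$ and $0\le l\le n$, put
$B(n,l):=N(1-l/n)+\eps\sqrt n$. This function is affine in $l$ and
strictly concave in $n$. Let
\[
M:=\sup_{i,t,n,l}\big(z_{i,n}(t)-z_{i,l}(t)-B(n,l)\big),
\]
and suppose that $M>0$. The expression in brackets is negative if $l=0$,
if $l=n$, or if $\eps\sqrt n>N$. So there is a pair $1\le l<n$ for which
the supremum over $i$ and $t$ equals $M$. Fix this pair, and set
\[
p_+:=B(n+1,l)-B(n,l),\qquad p_-:=B(n,l)-B(n-1,l).
\]
Then $p_+<p_-$, so $\eta:=\Gamma(p_-)-\Gamma(p_+)>0$.

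At an arbitrary point $(i,t)$, write $z_{i,n}-z_{i,l}=M+B(n,l)-r$ with
$r\ge0$. By the definition of $M$, the terms containing $H$ contribute at
most $2L_hr$ to $R_{i,n}-R_{i,l}$. Using the pairs $(n\pm1,l)$ and
$(n,l\pm1)$ in that definition, we also get
\begin{align*}
z_{i,n+1}-z_{i,n}&\le p_++r,& z_{i,n}-z_{i,n-1}&\ge p_--r,\\
z_{i,l+1}-z_{i,l}&\ge N/n-r,& z_{i,l}-z_{i,l-1}&\le N/n+r.
\end{align*}
Hence $R_{i,n}-R_{i,l}\le(2L_h+4L_g)r-\eta\le\kappa r-\eta$. It follows
that
\[
\big(z_{i,n}+\kappa^{-1}R_{i,n}\big)-\big(z_{i,l}+\kappa^{-1}R_{i,l}\big)
\le M+B(n,l)-\eta/\kappa
\]
for all $i$ and $t$. Inserting this in \eqref{abstract}, we obtain
$M\le M-\eta/\kappa$, a contradiction.

Thus $M\le0$. Taking $l=n-1$ and letting $\eps\to0$, we get
$z_{i,n}-z_{i,n-1}\le N/n$. The opposite bound is obtained by applying
this to $-z$, with the fluxes $-H_{i,t}(-p)$ and $-\Gamma(-p)$.
\end{proof}

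\begin{thebibliography}{99}

\bibitem{AFM} M. Al Haj, N. Forcadel and R. Monneau, Existence and
uniqueness of traveling waves for fully overdamped Frenkel--Kontorova
models, {\it Arch. Ration. Mech. Anal.} 210 (2013), 45--99.

\bibitem{ADGP} R. Alicandro, L. De Luca, A. Garroni and M. Ponsiglione,
Metastability and dynamics of discrete topological singularities in two
dimensions: a $\Gamma$-convergence approach, {\it Arch. Ration. Mech.
Anal.} 214 (2014), 269--330.

\bibitem{AC} W. Atkinson and N. Cabrera, Motion of a Frenkel--Kontorowa
dislocation in a one-dimensional crystal, {\it Phys. Rev.} 138 (1965),
A763--A766.

\bibitem{BM} C. Baesens and R. S. MacKay, A novel preserved partial order
for cooperative networks of units with overdamped second order dynamics,
and application to tilted Frenkel--Kontorova chains, {\it Nonlinearity}
17 (2004), 567--580.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving
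planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} 22 (1991),
1--37.

\bibitem{BSZ} B. Buffoni, H. Schwetlick and J. Zimmer, Travelling
heteroclinic waves in a Frenkel--Kontorova chain with anharmonic on-site
potential, arXiv:1607.08534.

\bibitem{CCM} X. Cabr\'e, N. C\'onsul and J. V. Mand\'e, Traveling wave
solutions in a half-space for boundary reactions, {\it Anal. PDE} 8
(2015), 333--364.

\bibitem{Carpio} A. Carpio, Wavefronts for discrete two-dimensional
nonlinear diffusion equations, {\it Appl. Math. Lett.} 15 (2002),
415--421.

\bibitem{CB} A. Carpio and L. L. Bonilla, Edge dislocations in crystal
structures considered as traveling waves in discrete models, {\it Phys.
Rev. Lett.} 90 (2003), 135502; arXiv:cond-mat/0302556.

\bibitem{CCHM} A. Carpio, S. J. Chapman, S. Hastings and J. B. McLeod,
Wave solutions for a discrete reaction-diffusion equation, {\it European
J. Appl. Math.} 11 (2000), 399--412.

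\bibitem{CF} V. Celli and N. Flytzanis, Motion of a screw dislocation in
a crystal, {\it J. Appl. Phys.} 41 (1970), 4443--4447.

\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for
monotone semiflows with applications, {\it J. Eur. Math. Soc.} 17 (2015),
2243--2288.

\bibitem{FIM} A. Z. Fino, H. Ibrahim and R. Monneau, The Peierls--Nabarro
model as a limit of a Frenkel--Kontorova model, {\it J. Differential
Equations} 252 (2012), 258--293.

\bibitem{GZ} C. Gui and M. Zhao, Traveling wave solutions of Allen--Cahn
equation with a fractional Laplacian, {\it Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 32 (2015), 785--812.

\bibitem{HO} T. Hudson and C. Ortner, Existence and stability of a screw
dislocation under anti-plane deformation, {\it Arch. Ration. Mech. Anal.}
213 (2014), 887--929.

\bibitem{Ishioka} S. Ishioka, Uniform motion of a screw dislocation in a
lattice, {\it J. Phys. Soc. Japan} 30 (1971), 323--327.

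\bibitem{Kruzhkov} S. N. Kruzhkov, Nonlinear parabolic equations with two
independent variables, {\it Trudy Moskov. Mat. Obshch.} 16 (1967),
329--346.

\bibitem{Landau} A. I. Landau, Application of a model of interacting
atomic chains for the description of edge dislocations, {\it Phys. Status
Solidi B} 183 (1994), 407--417.

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and
Networks}, Cambridge University Press, New York, 2016.

\bibitem{MP} J. Mallet-Paret, The global structure of traveling waves in
spatially discrete dynamical systems, {\it J. Dynam. Differential
Equations} 11 (1999), 49--127.

\bibitem{Yagisita} H. Yagisita, Existence of traveling wave solutions for
a nonlocal bistable equation: an abstract approach, {\it Publ. Res. Inst.
Math. Sci.} 45 (2009), 955--979.

\bibitem{Zinner} B. Zinner, Existence of traveling wavefront solutions
for the discrete Nagumo equation, {\it J. Differential Equations} 96
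(1992), 1--27.

\end{thebibliography}
\end{document}
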